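# Cardy Limits of M5-branes to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Cardy limit of the $\mathbb R^4\times T^2$ index of $N$ M5-branes from the exact sum over Young diagrams, with error bounds. When the ratios $\epsilon_{1,2}/\beta$ are real and Diophantine, the elliptic genus of any number of self-dual strings is a Gaussian times a free-boson partition function, up to exponentially small corrections. This fixes all power terms of the free energy for generic ratios, and it applies to complex $\beta$, mass and tensor VEVs. For real chemical potentials the leading term confirms the $N^3$ formula of Lee and Nahmgoong. For complex ones, the holomorphic continuation of that formula fails at leading order, and we find its replacement. We also obtain a Cardy formula for the (1,0) theories of M5-branes on $\mathbb C^2/\mathbb Z_k$.

## 1 Introduction and summary

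The entropy of $N$ coincident M5-branes grows like $N^3$ [1]. Their worldvolume theory has no known Lagrangian, so a microscopic account of this growth has to rely on protected quantities. One such quantity is known exactly for every $N$. It is the tensor branch index on $\mathbb R^4\times T^2$ [2],
$$
Z=Z_{U(1)}^N\,\mathcal Z(\mathbf v),\qquad \mathcal Z(\mathbf v)=\sum_{\mathfrak n\in\mathbb Z_{\ge0}^{N-1}}Z_{\mathfrak n}\,e^{-\mathfrak n\cdot\mathbf v}. \tag{1.1}
$$
Here $Z_{U(1)}$ is a free-field determinant, $\mathbf v$ is the tensor VEV, and $Z_{\mathfrak n}$ is the elliptic genus of self-dual strings of charge $\mathfrak n$. The genus depends on $\beta=-2\pi i\tau$, on the Omega-background parameters $\epsilon_{1,2}$, and on a mass $m$.

Building on [3], Lee and Nahmgoong [4] studied (1.1) in the Cardy limit $\beta,\epsilon_{1,2}\to0$. They approximated each S-dual elliptic genus by its leading exponential and replaced the sum by an integral. For real $\beta$, real $\epsilon_1>0>\epsilon_2$ and imaginary $m$, they found that the strings condense along the Weyl vector, with
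$$
\log\mathcal Z\simeq-\frac{N^3-N}{24}\,\frac{m^2(2\pi i-m)^2}{\epsilon_1\epsilon_2\beta} \tag{1.2}
$$
at $\mathbf v=0$. The Abelian factor completes $N^3-N$ to $N^3$. Their method was carried over to types $D$ and $E$ in [5] and to twisted compactifications in [6]. For the superconformal index there are related formulas based on anomalies [7], and an all-orders Cardy formula is stated as a conjecture in [8].

Three questions about (1.2) remain. First, the dominant string number is of order $1/|\epsilon_1\epsilon_2|$. At such charges $Z_{\mathfrak n}$ is a large sum of oscillating terms with arbitrarily small denominators, and an expansion at fixed $\mathfrak n$ does not control it. Second, the derivation gives only the leading term. Third, complex chemical potentials were left as an open problem in [4], and the entropy was computed there by assuming that the free energy continues holomorphically.

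We answer these questions when $\epsilon_1/\beta$ and $\epsilon_2/\beta$ are real and obey a Diophantine condition. The parameters $\beta$, $m$ and $\mathbf v$ may be complex. Our basic result, valid uniformly in $\mathfrak n$, is
$$
Z_{\mathfrak n}=\exp\Big[\frac{\epsilon_1\epsilon_2}{2\beta}\,\mathfrak n\cdot\Omega\mathfrak n-\frac{\Delta_1\Delta_2}{\beta}\sum_an_a\Big]\Big(\prod_{a=1}^{N-1}h_{n_a}+\text{exponentially small}\Big). \tag{1.3}
$$
Here $\Omega$ is the $A_{N-1}$ Cartan matrix, $\epsilon_+=(\epsilon_1+\epsilon_2)/2$, $\Delta_1=m+\epsilon_+$ and $\Delta_2=2\pi i-m+\epsilon_+$. The factor $h_n$ is the partition function of $n$ free bosons on $\mathbb C^2$, with fugacities $e^{-2\pi i\epsilon_{1,2}/\beta}$.

From (1.3) we derive the free energy on the whole tensor branch. At the origin it is
$$
F=\frac{N^3-N}{24}\;\frac{\big[\mathrm{Re}(\Delta_1\Delta_2/\beta)\big]^2}{-\mathrm{Re}(\epsilon_1\epsilon_2/\beta)}, \tag{1.4}
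$$
which is of order $|\beta|^{-3}$. For almost all ratios $\epsilon_{1,2}/\beta$, the maximum of $\log|\mathcal Z|$ over the periodic variables $\mathrm{Im}\,\mathbf v$ equals $F$ up to $O(|\beta|^{-1-\delta})$, for every $\delta>0$. Outside a sparse set of $|\beta|$ the error is only $O(\log^5|\beta|^{-1})$, so no power correction is missing from (1.4). The maximum can also be replaced by an average over a unit box of $\mathbf v$. For $\epsilon_1=-\epsilon_2$ and the real potentials of [4], the result holds pointwise.

For real potentials, (1.4) reduces to (1.2). For complex potentials it is not the real part of a holomorphic function, and it exceeds the continuation of (1.2) at leading order. For example, at $m=\pi i$ the dependence on $\varphi=\arg\beta$ is $\cos\varphi$, whereas the continuation gives $\cos3\varphi$.

The same method applies to $N$ M5-branes on $\mathbb C^2/\mathbb Z_k$. When all $SU(k)$ holonomies are equal, the result is (1.4) with $\Delta_2=2\pi i-k(m-\epsilon_+)$.

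Section 2 treats the (2,0) theory and section 3 treats the orbifold. Section 4 lists what our arguments do not cover.

## 2 6d (2,0) $A_{N-1}$ theory

### 2.1 $\mathbb R^4\times T^2$ index

Let $N\ge2$ and $\theta(x)=\theta_1(\tau|\frac{x}{2\pi i})$. For Young diagrams $\lambda,\mu$ and a box $s=(i,j)$, set
$$
E_{\lambda\mu}(s)=(\lambda_i-j+\tfrac12)\epsilon_1-(\mu^T_j-i+\tfrac12)\epsilon_2 .
$$
Let $\mathcal W_{\lambda\mu}$ be the multiset consisting of $E_{\lambda\mu}(s)$ for $s\in\lambda$ and $-E_{\mu\lambda}(s)$ for $s\in\mu$. The M-string elliptic genus [2] is
$$
Z_{\mathfrak n}=\sum_{|Y_a|=n_a}\frac{\prod_{a=0}^{N-1}B_{Y_{a+1}Y_a}(m)}{\prod_{a=1}^{N-1}B_{Y_aY_a}(-\epsilon_+)},\qquad B_{\lambda\mu}(x)=\prod_{E\in\mathcal W_{\lambda\mu}}\theta(x+E), \tag{2.1}
$$
with $Y_0=Y_N=\emptyset$. This is the formula used in [4], with its factors regrouped. It is the only physical input of this section.

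We will need the standard character identity [9]
$$
\sum_{E\in\mathcal W_{\lambda\mu}}e^{E}=U_\lambda+U_\mu^*-4\sinh\tfrac{\epsilon_1}2\sinh\tfrac{\epsilon_2}2\;U_\lambda U_\mu^*,\qquad U_\lambda=\sum_{(i,j)\in\lambda}e^{(j-\frac12)\epsilon_1+(i-\frac12)\epsilon_2}, \tag{2.2}
$$
where $*$ reverses the signs of $\epsilon_{1,2}$. Let $\chi_1(\lambda)$ be the sum of the exponents in $U_\lambda$, and $\chi_2(\lambda)$ the sum of their squares. Expanding (2.2) to second order gives
$$
\sum E=\chi_1(\lambda)-\chi_1(\mu),\qquad \sum E^2=\chi_2(\lambda)+\chi_2(\mu)-2\epsilon_1\epsilon_2|\lambda||\mu| . \tag{2.3}
$$

We define the Cardy limit by
$$
\beta=|\beta|e^{i\varphi}\to0,\qquad \epsilon_1=t_1\beta,\qquad \epsilon_2=-t_2\beta, \tag{2.4}
$$
with $|\varphi|<\pi/2$ and $t_{1,2}>0$ fixed. At $\varphi=0$ these are the signs chosen in [4].

The denominators of (2.1) vanish on a dense set of $(t_1,t_2)$, so an arithmetic condition is needed. Write $\|\cdot\|$ for the distance to the nearest integer. We assume that, for some $0<\kappa\le1$ and $\sigma\ge1$,
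$$
\|xt_1+yt_2\|\ge\kappa\,(x+y)^{-\sigma}\qquad\text{for all integers }x,y\ge0\text{ with }x+y>0. \tag{2.5}
$$
Almost every pair satisfies this with $\sigma=3$. On the self-dual line $t_1=t_2=t$, almost every $t$ satisfies it for each $\sigma>1$, and quadratic irrationals satisfy it with $\sigma=1$.

For complex numbers, write $x\prec y$ if $\mathrm{Im}[(y-x)/\beta]>0$. We fix a complex mass in the chamber
$$
0\prec m\prec2\pi i . \tag{2.6}
$$
The periodicity $m\sim m+2\pi i$ then covers all masses off the chamber walls.

Throughout, $|\beta|$ is sufficiently small and $|\mathfrak n|=\sum_an_a$. The letters $c,C$ denote positive constants independent of $\beta$ and $\mathfrak n$, which may change from line to line.

### 2.2 Elliptic genera in the Cardy limit

At large charge, the sum of the absolute values of the terms in (2.1) is too crude to estimate corrections. Our plan is to divide the generating function by that of a free gas. An algebraic identity shows that each order of the quotient is a polynomial in the string fugacities. A rough bound at small fugacity then extends to exponentially large fugacity.

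**S-duality.** Set
$$
X(x)=e^{2\pi ix/\beta},\qquad p=X(2\pi i),\qquad q_{1,2}=X(-\epsilon_{1,2}),\qquad P(x)=\tfrac12x(x-2\pi i).
$$
The modular transformation of $\theta_1$ is the exact identity
$$
\theta(x)=\mathcal C(\beta)\,e^{P(x)/\beta}\prod_{i\ge0}\big(1-p^iX(x)\big)\big(1-p^{i+1}X(-x)\big). \tag{2.7}
$$
The constant $\mathcal C(\beta)$ cancels in (2.1). By (2.3), the exponent coming from $B_{\lambda\mu}(x)$ is $1/\beta$ times
$$
(|\lambda|+|\mu|)P(x)+(x-\pi i)\big[\chi_1(\lambda)-\chi_1(\mu)\big]+\tfrac12\big[\chi_2(\lambda)+\chi_2(\mu)\big]-\epsilon_1\epsilon_2|\lambda||\mu|. \tag{2.8}
$$
In (2.1) the $\chi_1$ terms telescope, and the $\chi_2$ terms cancel between numerator and denominator. What remains depends only on the charge:
$$
S(\mathfrak n)=\frac{\epsilon_1\epsilon_2}{2\beta}\,\mathfrak n\cdot\Omega\mathfrak n+W|\mathfrak n|,\qquad W=\frac{2P(m)-2P(-\epsilon_+)}{\beta}=-\frac{\Delta_1\Delta_2}{\beta}. \tag{2.9}
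$$
We separate the factors $1-X(x)$ of the denominator and obtain
$$
Z_{\mathfrak n}=e^{S(\mathfrak n)}\sum_{|Y_a|=n_a}\frac{\Phi(Y)}{\prod_aw(Y_a)},\qquad w(\lambda)=\prod_{s\in\lambda}\big(1-q_1^{\mathsf a+1}q_2^{-\mathsf l}\big)\big(1-q_1^{-\mathsf a}q_2^{\mathsf l+1}\big), \tag{2.10}
$$
where $\mathsf a$ and $\mathsf l$ are the arm and leg lengths of $s$.

The function $\Phi$ is a product of a fixed number of factors of the form
$$
\prod_{i\ge0}\ \prod_{E\in\mathcal W_{\lambda\mu}}\big(1-y\,p^iX(\pm E)\big)^{\pm1}, \tag{2.11}
$$
where $y$ is $X(m)$, $pX(-m)$ or $pX(\pm\epsilon_+)$. Since $t_{1,2}$ are real, $|X(E)|=1$. By (2.6), both $|y|$ and $|p|$ are at most $\rho=e^{-c/|\beta|}$.

**Small denominators.** We claim that
$$
|w(\lambda)|^{-1}\le(C/\kappa)^{2|\lambda|}. \tag{2.12}
$$
The proof counts small factors, in the spirit of the convergence proofs for 4d instanton sums in [10].

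Fix $\eta>0$ and let $\ell=(\kappa/2\eta)^{1/\sigma}$. Call a box resonant if $\|(\mathsf a+1)t_1+\mathsf l\,t_2\|<\eta$. By (2.5), its hook length $\mathsf a+\mathsf l+1$ exceeds $\ell$. Along a row or a column, $\mathsf a$ and $\mathsf l$ both decrease weakly. Applying (2.5) to their differences shows that two resonant boxes in one row or column have hook lengths differing by more than $\ell$.

In row $i$, the boxes with $\mathsf l\le\mathsf a$ have hook length below $2\lambda_i$, so at most $2\lambda_i/\ell$ of them are resonant. Likewise, column $j$ has at most $2\lambda_j^T/\ell$ resonant boxes with $\mathsf l>\mathsf a$. The total number is therefore at most $|\lambda|\min(1,4/\ell)$. Integrating this count against $d\eta/\eta$ gives
$$
\sum_{s\in\lambda}\log\|(\mathsf a+1)t_1+\mathsf l\,t_2\|^{-1}\le|\lambda|\big(\log(2/\kappa)+4\sigma\big).
$$
The second factor in $w$ is treated in the same way. Since $|1-e^{2\pi ix}|\ge\|x\|$, (2.12) follows.

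**Polynomiality.** For integers $r\neq0$ define
$$
g_r=\frac1{(1-q_1^r)(1-q_2^r)},\qquad D_\lambda(r)=1-g_r^{-1}\sum_{(i,j)\in\lambda}q_1^{r(j-1)}q_2^{r(i-1)},\qquad H(Q)=\exp\sum_{r\ge1}\frac{g_rQ^r}{r}.
$$
For $|q_{1,2}|<1$ one has $H(Q)=\prod_{i,j\ge0}(1-Qq_1^iq_2^j)^{-1}$, the grand partition function of free bosons on $\mathbb C^2$. In these variables, (2.2) reads
$$
\sum_{E\in\mathcal W_{\lambda\mu}}X(\epsilon_+-E)^r=g_r\big[1-D_\lambda(r)D_\mu(-r)\big]. \tag{2.13}
$$

Assign weight $|r|$ to $D_\lambda(r)$. We claim that for every monomial $\mathcal M$ of weight $d$ in these variables,
$$
\sum_\lambda\frac{Q^{|\lambda|}\,\mathcal M(\lambda)}{w(\lambda)}=H(Q)\times\big(\text{a polynomial in }Q\text{ of degree at most }d\big). \tag{2.14}
$$
For $\mathcal M=1$ the polynomial is $1$. Identities of this kind are known from the study of Hilbert schemes [11–13], and we include the short derivation.

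Treat $q_{1,2}$ as indeterminates, and let $P_\lambda$ be the Macdonald polynomials with $(q,t)=(q_1,q_2^{-1})$. Let $\phi_\lambda^\pm$ be the specializations that send the $r$-th power sum to $D_\lambda(\pm r)/(1-q_2^{\pm r})$. We use three facts from chapter VI of [14].

1. The evaluation symmetry (6.6), in infinitely many variables, gives $\phi^\pm_\mu(P_\lambda)/\phi^\pm_\emptyset(P_\lambda)=\phi^\pm_\lambda(P_\mu)/\phi^\pm_\emptyset(P_\mu)$. The lower sign follows from the upper one because $P_\lambda$ is invariant under $(q,t)\to(q^{-1},t^{-1})$.
2. With $b_\lambda$ the inverse squared norm of $P_\lambda$, the Cauchy identity (4.13) gives $\sum_\lambda b_\lambda Q^{|\lambda|}\phi^+_\mu(P_\lambda)\phi^-_\nu(P_\lambda)=\exp\sum_{r\ge1}\frac{Q^r}{r}g_rD_\mu(r)D_\nu(-r)$.
3. The product formulas (6.17) and (6.19) give $b_\lambda\,\phi^+_\emptyset(P_\lambda)\,\phi^-_\emptyset(P_\lambda)=1/w(\lambda)$.

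Insert the first and third facts into the second, and use (2.13). The result is
$$
\sum_\lambda\frac{Q^{|\lambda|}}{w(\lambda)}\,\frac{\phi^+_\lambda(P_\mu)\,\phi^-_\lambda(P_\nu)}{\phi^+_\emptyset(P_\mu)\,\phi^-_\emptyset(P_\nu)}=H(Q)\prod_{E\in\mathcal W_{\mu\nu}}\big(1-Q\,X(\epsilon_+-E)\big).
$$
The product has degree $|\mu|+|\nu|$. The $P_\mu$ form a homogeneous basis of symmetric functions, so (2.14) follows by linearity. The coefficients on the two sides of (2.14) involve only the denominators $w(\lambda)$ and $1-q_{1,2}^r$. These do not vanish under (2.5), so we may specialize $q_{1,2}$.

**Factorization.** In every factor (2.11), replace $y$ by $yz/\rho$ and $p$ by $pz/\rho$. This defines $\Phi(Y;z)$, with $\Phi(Y;0)=1$ and $\Phi(Y;\rho)=\Phi(Y)$. Consider
$$
R(\mathbf Q;z)=\prod_aH(Q_a)^{-1}\ \sum_Y\Phi(Y;z)\prod_a\frac{Q_a^{|Y_a|}}{w(Y_a)}=\sum_{\mathbf j,d}R_{\mathbf j,d}\,\mathbf Q^{\mathbf j}z^d .
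$$

For $|z|\le\frac12$ we have $|\Phi(Y;z)|\le C^{|Y|}$, where $|Y|$ is the total number of boxes. Together with (2.12) and $|g_r|\le r^{2\sigma}/\kappa^2$, this shows that $|R|\le C$ for $|z|\le\frac12$ and $|Q_a|\le r_0=c\kappa^2$. Cauchy's estimate gives
$$
|R_{\mathbf j,d}|\le C\,r_0^{-|\mathbf j|}\,2^d .
$$

Next, the logarithm of a deformed factor (2.11) is
$$
\mp\sum_{r\ge1}\frac1r\,\frac{(yz/\rho)^r}{1-(pz/\rho)^r}\sum_{E}X(\pm E)^r .
$$
By (2.13), the inner sum is a polynomial of weight at most $2r$ in the $D$'s. The coefficient of $z^d$ in $\Phi(Y;z)$ therefore has total weight at most $2d$. Applying (2.14) to each $Y_a$, we find $R(\mathbf Q;0)=1$ and
$$
R_{\mathbf j,d}=0\qquad\text{for }|\mathbf j|>2d .
$$

Now set $z=\rho$. The coefficient of $\mathbf Q^{\mathbf j}$ in $R-1$ receives only terms with $d\ge\max(1,|\mathbf j|/2)\ge(1+|\mathbf j|)/3$. It is thus bounded by $Cr_0^{-|\mathbf j|}(2\rho)^{(1+|\mathbf j|)/3}\le e^{-c(1+|\mathbf j|)/|\beta|}$. We have proved that, under (2.4)–(2.6),
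$$
\boxed{\ \sum_{\mathfrak n}Z_{\mathfrak n}e^{-S(\mathfrak n)}\mathbf Q^{\mathfrak n}=R(\mathbf Q)\prod_{a=1}^{N-1}H(Q_a),\qquad |R(\mathbf Q)-1|\le e^{-c/|\beta|}\ \text{ for }|Q_a|\le e^{c/|\beta|},\ } \tag{2.15}
$$
with $R$ holomorphic in this polydisc.

Write $H(Q)=\sum h_nQ^n$ and $\bar h_n=\max_{j\le n}|h_j|$. Comparing coefficients gives the precise form of (1.3). For every $\mathfrak n$,
$$
\Big|Z_{\mathfrak n}e^{-S(\mathfrak n)}-\prod_ah_{n_a}\Big|\le e^{-c/|\beta|}\prod_a\bar h_{n_a}. \tag{2.16}
$$
The proof also works if $t_{1,2}$ vary with $\beta$, provided that $\sigma$ is fixed and $\kappa$ is bounded below by a power of $|\beta|$.

### 2.3 The free gas

Since $|q_{1,2}|=1$, we need both upper and lower bounds on $h_n$. For use in section 3, we let $h_n$ denote the coefficients of $H(Q)^f$, with $f$ a fixed positive integer. In the (2,0) theory $f=1$.

**Self-dual background.** For $t_1=t_2=t$ we have $g_r=1/(4\sin^2\pi rt)\ge\frac14$. The recursion $nh_n=f\sum_{r=1}^ng_rh_{n-r}$ then gives
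$$
1\le\bar h_n\le4n\,h_n\qquad(n\ge1). \tag{2.17}
$$

By (2.5), the points $0,t,\dots,Jt$ are separated modulo one by at least $\kappa J^{-\sigma}$. Hence $\sum_{r\le J}g_r\le CJ^{2\sigma}$, and summing over dyadic ranges of $r$ gives $\log H(e^{-1/J})\le CJ^{2\sigma-1}$. Thus $\log\bar h_n\le n/J+CJ^{2\sigma-1}$. Choosing $J\approx n^{1/(2\sigma)}$, we obtain
$$
\log\bar h_n\le Cn^{1-\frac1{2\sigma}}. \tag{2.18}
$$

For $\sigma=1$ this bound is sharp. Successive continued fraction denominators of $t$ then have bounded ratios, so one of them obeys $20\sqrt n\le r\le C\sqrt n$. It satisfies $\|rt\|<1/r$, and hence $g_r\ge r^2/4\pi^2$. With $j=\lfloor n/r\rfloor$ we have $g_r/(rj)\ge100/\pi^2>e$. Positivity and (2.17) give, for large $n$,
$$
h_n\ge\frac{(g_r/r)^j}{j!}\,h_{n-jr}\ge\frac{e^j}{4n}\ge e^{c\sqrt n}. \tag{2.19}
$$

**Generic background.** For $t_1\neq t_2$ the $g_r$ oscillate. Let $\langle\cdot\rangle$ be the average over $(t_1,t_2)\in[0,1]^2$, and take $n\ge2$.

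Write $|1-q_i^r|^{-1}=u_{i,r}e_{i,r}$, with $u_{i,r}=\min(|1-q_i^r|^{-1},n^2)$ and $e_{i,r}\ge1$. Each $h_j$ with $j\le n$ is a polynomial in $g_1,\dots,g_n$, with positive coefficients and degree at most $n$. Therefore
$$
\log\bar h_n\le f\sum_{r\le n}\frac{u_{1,r}u_{2,r}}{r}+n\sum_{r\le n}\log(e_{1,r}e_{2,r}).
$$
Since $\langle u_{i,r}\rangle\le C\log n$ and $\langle\log e_{i,r}\rangle\le C/n^2$, we get $\langle\log\bar h_n\rangle\le C\log^3n$.

For a lower bound, note that $h_n$ is a rational function of $q_{1,2}$. Its denominator is a product of factors $1-q_i^r$, and its numerator has constant term $\binom{n+f-1}{n}\ge1$. Jensen's inequality on the torus gives $\langle\log|h_n|\rangle\ge0$. Combining the two estimates,
$$
\langle\log\bar h_n\rangle+\big\langle\,\big|\log|h_n|\big|\,\big\rangle\le C\log^3n. \tag{2.20}
$$

By Markov's inequality and the Borel–Cantelli lemma, almost every $(t_1,t_2)$ has the following three properties.

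- **(a)** $\log\bar h_n\le C\log^5n$. To see this, apply (2.20) at $n=2^i$ and use the monotonicity of $\bar h_n$.
- **(b)** For each rational $\delta>0$ and all large $j$, we have $\log|h_n|\ge-j^{1+\delta/4}$ at $n=\lfloor j^{2+\delta}\rfloor$.
- **(c)** The set $\mathcal B$ of $n$ with $\log|h_n|<-\log^5n$ obeys $\sum_{n\in\mathcal B}1/n<\infty$. Indeed, the average of this sum is at most $C\sum1/(n\log^2n)$.

We call $(t_1,t_2)$ *generic* if it satisfies (2.5) for some $\kappa,\sigma$, and satisfies (a)–(c) for every $f$.

### 2.4 Free energy in the Cardy limit

The Gaussian part of a term of $\mathcal Z$ has logarithmic size
$$
\mathcal E(\mathfrak n)=-\tfrac A2\,\mathfrak n\cdot\Omega\mathfrak n+\mathbf L\cdot\mathfrak n,\qquad A=-\mathrm{Re}\frac{\epsilon_1\epsilon_2}\beta=t_1t_2\,\mathrm{Re}\,\beta,\qquad L_a=\mathrm{Re}(W-v_a).
$$
Define
$$
F(\mathbf v)=\max_{\mathfrak n\in\mathbb R_{\ge0}^{N-1}}\mathcal E(\mathfrak n), \tag{2.21}
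$$
and let $\hat{\mathfrak n}$ be the maximizer. By strict concavity, $\hat{\mathfrak n}=\partial F/\partial\mathbf L$ is Lipschitz in $\mathbf L$ with constant $C/|\beta|$.

We take $\mathrm{Re}\,\mathbf v=\boldsymbol\nu/|\beta|$, with $\boldsymbol\nu$ any fixed real vector. The size of our error terms will be
$$
K=\begin{cases}|\beta|^{-2+1/\sigma}&\text{if }t_1=t_2\text{ obeys (2.5)},\\ |\beta|^{-1-\delta}&\text{if }(t_1,t_2)\text{ is generic, for any }\delta>0.\end{cases} \tag{2.22}
$$

**Upper bound.** Suppose only that $|\mathrm{Re}\,\mathbf v|\le C/|\beta|$. For $|\mathfrak n|>C_1/|\beta|^2$ with $C_1$ large, we have $\mathcal E(\mathfrak n)\le-c|\mathfrak n|/|\beta|$. Since $\bar h_n\le C^n$, these terms converge absolutely and sum to $o(1)$. The remaining terms are polynomially many. Hence (2.16) gives
$$
\log|\mathcal Z(\mathbf v)|\le F(\mathbf v)+(N-1)\log\bar h_{\lceil C_1/|\beta|^2\rceil}+C\log|\beta|^{-1}\le F(\mathbf v)+CK, \tag{2.23}
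$$
where the last step uses (2.18) or (a).

**A dominant term.** We have $\mathrm{Re}\,W=\mathrm{Re}[m(m-2\pi i)/\beta]-\frac14(t_1-t_2)^2\,\mathrm{Re}\,\beta$. If the second piece is dropped, the maximizer is exactly $\mathbf x/|\beta|^2$ with $\mathbf x\ge0$ fixed, and $\mathcal E$ is stationary in every direction $a$ with $x_a>0$. Restoring that piece changes the slope of $\mathcal E$ by $O(|\beta|)$, and so moves the maximizer by $O(1)$.

It follows that if $n_a=0$ whenever $x_a=0$, and $\mathfrak n$ lies within a distance $\ell\ge1$ of $\mathbf x/|\beta|^2$, then
$$
\mathcal E(\mathfrak n)\ge F-C|\beta|\ell^2 . \tag{2.24}
$$

In the self-dual case, take $n_a=\lfloor x_a/|\beta|^2\rfloor$. By (2.17), the error in (2.16) is exponentially small relative to $\prod_ah_{n_a}$, and this product is at least a power of $|\beta|$.

In the generic case, take each nonzero $n_a$ to be the nearest member of the sequence in (b). Then $j\le C|\beta|^{-2/(2+\delta)}$, so $\ell\le C|\beta|^{-1-\delta/2}$ and $\prod_a|h_{n_a}|\ge e^{-o(1/|\beta|)}$. By (a), the error in (2.16) is again negligible.

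In both cases we have found a charge with
$$
\log|Z_{\mathfrak n}e^{-\mathfrak n\cdot\mathbf v}|\ge F(\mathbf v)-CK,\qquad|\mathfrak n-\hat{\mathfrak n}|\le CK. \tag{2.25}
$$
Each term of $\mathcal Z$ is a Fourier mode in $\mathrm{Im}\,\mathbf v$. So (2.25) is also a lower bound on the maximum of $\log|\mathcal Z|$ over $\mathrm{Im}\,\mathbf v$.

**Absence of cancellations.** The lower bound is not special to the maximizing phases. Fix $\mathbf v^0$ with real part $\boldsymbol\nu/|\beta|$. Let $I_a\subset\mathbb C$ be a segment of unit length starting at $v^0_a$, in any direction, and set $I=\prod_aI_a$. With $\mathfrak n$ from (2.25), define the plurisubharmonic function
$$
\psi(\mathbf v)=\log|\mathcal Z(\mathbf v)|+\mathfrak n\cdot\mathrm{Re}(\mathbf v-\mathbf v^0)-F(\mathbf v^0).
$$
On the polydisc $|v_a-v_a^0|\le10$, the Lipschitz property of $\hat{\mathfrak n}$ gives
$$
F(\mathbf v)=F(\mathbf v^0)-\mathfrak n\cdot\mathrm{Re}(\mathbf v-\mathbf v^0)+O(K).
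$$
Hence $\psi\le CK$ there, by (2.23). The Fourier bound on the torus $\mathrm{Re}(v_a-v_a^0)=2$ supplies a point $\mathbf v'$ with $2\le|v'_a-v_a^0|\le4$ and $\psi(\mathbf v')\ge-CK$.

Apply the Poisson inequality to $\psi$, one variable at a time, in the discs slit along $I_a$. Seen from $v_a'$, the harmonic measure on the slit is at least a constant times arc length. Therefore
$$
c\int_I(CK-\psi)\le CK-\psi(\mathbf v')\le2CK,
$$
so that $\int_I|\psi|=O(K)$. We arrive at the Cardy formula
$$
\boxed{\ \max_{\mathrm{Im}\,\mathbf v}\log|\mathcal Z(\mathbf v)|=F(\mathbf v)+O(K),\qquad\int_I\Big|\log|\mathcal Z(\mathbf v)|-F(\mathbf v)\Big|=O(K).\ } \tag{2.26}
$$
The second statement includes boxes of real tensor VEVs.

**All orders.** For generic $(t_1,t_2)$, take instead $n_a=\lfloor x_a/|\beta|^2\rfloor$. When $x_a>0$, the values of $|\beta|$ giving $n_a=n$ have measure at most $1/(2n)$ with respect to $d|\beta|/|\beta|$. By (c), no $n_a$ lies in $\mathcal B$ unless $|\beta|$ belongs to a set of finite measure. Outside that set, (2.16), (2.23), (2.24) and (a) give
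$$
\boxed{\ \max_{\mathrm{Im}\,\mathbf v}\log|\mathcal Z(\mathbf v)|=F(\mathbf v)+O\big(\log^5|\beta|^{-1}\big).\ } \tag{2.27}
$$

**Pointwise statement.** Let $t_1=t_2$, let $\beta$ be real, and suppose that $\mathrm{Im}(W-v_a)\in2\pi\mathbb Z$ for all $a$. This includes imaginary $m$ with real $\mathbf v$. By (2.16) and (2.17), every term with $|\mathfrak n|\le C_1/\beta^2$ is a positive number times $1+O(e^{-c/\beta})$. No maximum or average is then needed:
$$
\log\mathcal Z(\mathbf v)=F(\mathbf v)+O(\beta^{-2+1/\sigma}). \tag{2.28}
$$

If $\sigma=1$ and $\mathbf x\neq0$, then (2.19) shows that $\log|\mathcal Z|-F$ lies between $c/\beta$ and $C/\beta$. The self-dual background thus has an extra term of order $1/\beta$, which is absent from (2.27). In particular, no coefficient that is continuous in $\epsilon_{1,2}/\beta$ can describe this order for all Diophantine ratios.

At $\mathbf v=0$, the pointwise argument also covers unequal scalings such as $\epsilon_1\ll\beta$. Let $t$ vary so that $\epsilon_1\to0$, with $\kappa$ bounded below by a power of $\beta$. By (2.12), $\log\bar h_n\le Cn\log\beta^{-1}$, which amounts to a negligible shift of $L_a\sim1/\beta$. The relevant charges are still bounded by a power of $1/\beta$, so positivity persists and $\log\mathcal Z=F\,(1+o(1))$.

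### 2.5 Phases and complex chemical potentials

For equal VEVs, let $L$ be the common value of the $L_a$, and set $L_+=\max(L,0)$. Using $\sum_b\Omega^{-1}_{ab}=a(N-a)/2$, we find
$$
\hat n_a=\frac{a(N-a)}{2}\,\frac{L_+}{A},\qquad F=\frac{N^3-N}{24}\,\frac{L_+^2}{A}. \tag{2.29}
$$
To evaluate this at $\mathbf v=0$, write $m=2\pi iy+\beta x$ with $x,y$ real. The chamber (2.6) is $0<y<1$, and
$$
\mathrm{Re}\frac{m(m-2\pi i)}{\beta}=4\pi^2y(1-y)\,\mathrm{Re}\frac1\beta+x^2\,\mathrm{Re}\,\beta>0 .
$$
The origin is therefore deconfined throughout the chamber, and (2.29) becomes (1.4). For real potentials we recover (1.2), together with the condensate and the critical VEV of [4].

For unequal VEVs, the strings can condense on any subset of the nodes. Indeed, pick $\hat{\mathfrak n}$ with that support, and choose $\mathbf L-A\Omega\hat{\mathfrak n}$ to vanish on the support and be negative elsewhere. Thus there are $2^{N-1}$ phases, one for each division of the M5-branes into consecutive clusters. In each phase,
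$$
F=\frac1{2A}\sum_{\text{clusters}}\mathbf L\cdot\Omega^{-1}\mathbf L,
$$
with $\mathbf L$ and $\Omega$ restricted to the nodes inside a cluster. The function $F$ is continuously differentiable across the walls.

We now compare with the holomorphic saddle point. Let $\alpha=-\epsilon_1\epsilon_2/\beta$, and let $\mathfrak n_*$ solve $\alpha(\Omega\mathfrak n_*)_a=W-v_a$. The saddle value is $F_{\rm hol}=\frac\alpha2\,\mathfrak n_*\cdot\Omega\mathfrak n_*$, and its leading term is the continuation assumed in [4]. In the fully deconfined phase, $F=\mathrm{Re}(\alpha\mathfrak n_*)\cdot\Omega\,\mathrm{Re}(\alpha\mathfrak n_*)/(2\,\mathrm{Re}\,\alpha)$. Subtracting gives
$$
F-\mathrm{Re}\,F_{\rm hol}=\frac{|\alpha|^2}{2\,\mathrm{Re}\,\alpha}\ \mathrm{Im}\,\mathfrak n_*\cdot\Omega\,\mathrm{Im}\,\mathfrak n_*\ \ge0. \tag{2.30}
$$
The continuation is correct at leading order only where the saddle point has real string numbers to that order.

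Here is a counterexample at $\mathbf v=0$ exactly. Take $t_1=t_2$ obeying (2.5), real $\beta$, and $m=m_1+im_2$ with $m_1\ne0$ and $m_2\in(0,2\pi)\setminus\{\pi\}$. Then $\mathrm{Im}\,W=2m_1(m_2-\pi)/\beta$ lies in $2\pi\mathbb Z$ along a sequence $\beta\to0$. Along this sequence, (2.28) and (2.30) give
$$
\log|\mathcal Z(0)|-\mathrm{Re}\,F_{\rm hol}=\frac{N^3-N}{6}\,\frac{m_1^2(m_2-\pi)^2}{|\epsilon_1\epsilon_2|\,\beta}\,\big(1+o(1)\big). \tag{2.31}
$$
This is of the same order as the free energy. The Abelian factor contributes a term linear in $N$, so it cannot remove the discrepancy.

The failure has a simple origin. The index is periodic under $v_a\to v_a+2\pi i$, but $F_{\rm hol}$ is not. By (2.30), $F$ is the maximum of $\mathrm{Re}\,F_{\rm hol}$ over all $\mathrm{Im}\,\mathbf v\in\mathbb R^{N-1}$. When $\mathfrak n_*$ is complex, the dominant image of the saddle lies of order $1/|\beta|$ periods away from the one kept by the continuation.

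## 3 M5-branes on $\mathbb C^2/\mathbb Z_k$

### 3.1 $\mathbb R^4\times T^2$ index

On the tensor branch, this (1,0) theory is a chain of $N-1$ gauge groups $SU(k)$, with an $SU(k)$ flavor symmetry at each end. The index is again a one-loop determinant times a string sum $\mathcal Z(\mathbf v)$, and we study the latter.

Let $\xi_{a,j}$ be the holonomies, with $0\le a\le N$ and $1\le j\le k$. The nodes $a=0,N$ are the flavor groups. We absorb the bifundamental masses into the holonomies, so that
$$
\sum_{j=1}^k(\xi_{a+1,j}-\xi_{a,j})=km\qquad\text{for all }a. \tag{3.1}
$$
The elliptic genera are [15, 16]
$$
Z_{\mathfrak n}=\sum_{\sum_j|Y_{a,j}|=n_a}\frac{\prod_{a=0}^{N-1}\prod_{j,l=1}^kB_{Y_{a+1,l}Y_{a,j}}(\xi_{a+1,l}-\xi_{a,j})}{\prod_{a=1}^{N-1}\prod_{j,l=1}^kB_{Y_{a,l}Y_{a,j}}(\xi_{a,l}-\xi_{a,j}-\epsilon_+)}, \tag{3.2}
$$
with empty diagrams at $a=0,N$. Other conventions differ by shifts of $\mathbf v$ and of the masses.

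Extend the labels by $\xi_{a,j+k}=\xi_{a,j}+2\pi i$ and $Y_{a,j+k}=Y_{a,j}$. We fix the holonomies in the interlacing chamber
$$
\xi_{a,j}\prec\xi_{a+1,j}\prec\xi_{a,j+1}, \tag{3.3}
$$
which reduces to (2.6) for $k=1$.

### 3.2 Free energy in the Cardy limit

In (3.2) we may let $l$ run over $j,\dots,j+k-1$. Since $\theta(x+2\pi i)=-\theta(x)$, each box then acquires a sign $(-1)^{k-1}$ in both numerator and denominator, and these signs cancel. By (3.3), every holonomy difference now lies strictly between $0$ and $2\pi i$, except for the terms $l=j$ in the denominator. Those terms produce $w(Y_{a,j})$. All other infinite products have the form (2.11), with exponentially small $y$.

It remains to add up the exponents (2.8). The $\chi_2$ terms cancel, because each diagram occurs $2k$ times in both numerator and denominator. The coefficient of $\chi_1(Y_{a,j})$ is
$$
\sum_{l=j-k+1}^{j}(\xi_{a,l}-\xi_{a-1,l})-\sum_{l=j}^{j+k-1}(\xi_{a+1,l}-\xi_{a,l}),
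$$
which vanishes by (3.1). The quadratic term is the same as in (2.9).

For the linear term, consider the $2k$ holonomy differences $y$ that accompany $Y_{a,j}$ in the denominator. They consist of two zeros and $k-1$ pairs $(y,2\pi i-y)$, so $\sum(y-\pi i)=-2\pi i$. Using $P(2\pi i-y)=P(y)$, the coefficient of $|Y_{a,j}|$ becomes
$$
W_{a,j}=\frac{M_{a,j}-2\pi i\epsilon_+-k\epsilon_+^2}{\beta}, \tag{3.4}
$$
$$
M_{a,j}=\sum_{l=j}^{j+k-1}\big[P(\xi_{a+1,l}-\xi_{a,j})-2P(\xi_{a,l}-\xi_{a,j})\big]+\sum_{l=j-k+1}^{j}P(\xi_{a,j}-\xi_{a-1,l}).
$$

For each $a$, assume that a single value of $M_{a,j}$ maximizes $\mathrm{Re}(M_{a,j}/\beta)$, although several $j$ may share that value. This is automatic for real $\beta$ and imaginary holonomies, where all $M_{a,j}$ are real. Let $W_a$ be the corresponding value of (3.4), and let $f_a$ be its multiplicity.

The factorization argument of section 2.2 now applies, with one fugacity $Q_{a,j}$ for each diagram. Set $Q_{a,j}=e^{W_{a,j}-W_a}Q_a$. If $W_{a,j}\neq W_a$, the prefactor is exponentially small, and $H(Q_{a,j})$ can be absorbed into $R$ after decreasing $c$. We obtain
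$$
\boxed{\ \sum_{\mathfrak n}Z_{\mathfrak n}\exp\Big[-\frac{\epsilon_1\epsilon_2}{2\beta}\,\mathfrak n\cdot\Omega\mathfrak n-\sum_aW_an_a\Big]\mathbf Q^{\mathfrak n}=R(\mathbf Q)\prod_aH(Q_a)^{f_a},\ } \tag{3.5}
$$
with the same bound on $R$ as in (2.15).

The bounds of section 2.3 hold for every $f$. Also, $\mathrm{Re}\,W_a$ again consists of a term proportional to $1/|\beta|$ and a term of order $|\beta|$. Consequently (2.26), (2.27) and (2.28) hold for these theories, with $L_a=\mathrm{Re}(W_a-v_a)$ in (2.21). When all nodes condense,
$$
F=\frac{\sum_{a,b}\Omega^{-1}_{ab}\,\mathrm{Re}(W_a-v_a)\,\mathrm{Re}(W_b-v_b)}{-2\,\mathrm{Re}(\epsilon_1\epsilon_2/\beta)}. \tag{3.6}
$$

The answer simplifies when all $SU(k)$ holonomies are equal, that is, when $\xi_{a,j}=\xi_j+am$ with $0\prec m\prec\xi_{j+1}-\xi_j$. Summing $P(y+m)-P(y)=m(y-\pi i)+m^2/2$ over the $2k$ differences gives $M_{a,j}=m(km-2\pi i)$ for all $a$ and $j$. The holonomies drop out and $f_a=k$. Since $0\prec km\prec2\pi i$, the origin is deconfined, with
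$$
\boxed{\ F=\frac{N^3-N}{24}\ \frac{\Big[\mathrm{Re}\,\dfrac{(m+\epsilon_+)\big(2\pi i-k(m-\epsilon_+)\big)}{\beta}\Big]^2}{-\mathrm{Re}(\epsilon_1\epsilon_2/\beta)}.\ } \tag{3.7}
$$
For real potentials, the leading term is $-\frac{N^3-N}{24}\,m^2(2\pi i-km)^2/(\epsilon_1\epsilon_2\beta)$. The quartic coefficient $k^2(N^3-N)/24$ agrees with the Green–Schwarz contribution to the $c_2(R)^2$ anomaly of this theory [17].

## 4 Concluding remarks

In the Cardy limit, the self-dual strings at each node form a free Bose gas. Different nodes interact only through the Gaussian fixed by the modular anomaly, and all other effects are exponentially small. This holds at the condensed charge and beyond it, which is what allowed us to control both the subleading terms and the complex phases. We end with three directions in which we have proved nothing.

- **Non-real $\epsilon_{1,2}/\beta$.** We used $|X(E)|=1$. For non-real ratios, a diagram with rows of length of order $1/|\beta|$ can compensate the small factor $y$ in (2.11). The shape of the diagrams should then matter at leading order, and we do not expect (1.4) to hold unchanged.

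- **Other tensor branches.** In our examples, the leading term of $L_a$ is that of $\log|Z_{\mathfrak n}e^{-v_a}|$ for a single string at node $a$. It is natural to conjecture that (2.21) gives the leading free energy of other 6d SCFTs with the same identification. This includes the E-string theory of [4] and the $D$ and $E$ theories of [5]. Our proof needs a sum over Young diagrams and does not reach these cases.

- **The superconformal index.** Recent proposals express the index on $S^5\times S^1$ as a single instanton sum [8] or as a single sum of string elliptic genera [18]. Their Cardy limits have $\epsilon_1\epsilon_2/\beta$ of the opposite sign, so (2.26) does not apply. The factorization (2.15) makes no use of the convergence of the Gaussian, and a version of it may be useful there.

## References

[1] I. R. Klebanov and A. A. Tseytlin, *Entropy of near-extremal black p-branes*, hep-th/9604089.

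[2] B. Haghighat, A. Iqbal, C. Kozçaz, G. Lockhart and C. Vafa, *M-strings*, arXiv:1305.6322.

[3] S. Kim and J. Nahmgoong, *Asymptotic M5-brane entropy from S-duality*, arXiv:1702.04058.

[4] K. Lee and J. Nahmgoong, *Cardy limits of 6d superconformal theories*, arXiv:2006.10294.

[5] Z. Duan and J. Nahmgoong, *Bootstrapping ADE M-strings*, arXiv:2009.03626.

[6] Z. Duan, K. Lee, J. Nahmgoong and X. Wang, *Twisted 6d (2,0) SCFTs on a circle*, arXiv:2103.06044.

[7] J. Nahmgoong, *6d superconformal Cardy formulas*, arXiv:1907.12582.

[8] M. Bullimore and R. Mouland, *The exact M5-brane superconformal index*, arXiv:2612.04211.

[9] H. Nakajima and K. Yoshioka, *Instanton counting on blowup I*, math/0306198.

[10] B. Le Floch, *Convergence of Nekrasov instanton sum with adjoint matter*, arXiv:2602.19425; *Convergence of Nekrasov instanton sum for unitary quivers*, arXiv:2606.31953.

[11] E. Carlsson, N. Nekrasov and A. Okounkov, *Five dimensional gauge theories and vertex operators*, arXiv:1308.2465.

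[12] N. Arbesfeld, *K-theoretic descendent series for Hilbert schemes of points on surfaces*, arXiv:2201.07392.

[13] L. Göttsche and A. Mellit, *Refined Verlinde and Segre formula for Hilbert schemes*, arXiv:2210.01059.

[14] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[15] B. Haghighat, C. Kozçaz, G. Lockhart and C. Vafa, *On orbifolds of M-strings*, arXiv:1310.1185.

[16] S. Hohenegger and A. Iqbal, *M-strings, elliptic genera and N=4 string amplitudes*, arXiv:1310.1325.

[17] K. Ohmori, H. Shimizu, Y. Tachikawa and K. Yonekura, *Anomaly polynomial of general 6d SCFTs*, arXiv:1408.5572.

[18] H.-C. Kim and S. S. Razamat, *Six-dimensional superconformal indices from self-dual strings*, arXiv:2612.37267.
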